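\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
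\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\vev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Res}{Res}

\title[A global Eynard--Orantin recursion]
{A global Eynard--Orantin recursion for generically semi-simple Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At a semi-simple point of an $N$-dimensional Frobenius manifold the ancestor
correlators satisfy the local Eynard--Orantin recursion, which Milanov
identified with $N$ copies of the Virasoro constraints. We assemble these
copies into $N$ global currents that deform the inverse of the period map.
They give a recursion with rational kernels and a single residue, taken at
infinity. We prove, genus by genus, that the currents extend across the
non-semi-simple locus if and only if the correlators do. Nothing is assumed
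about the monodromy group or the type of the caustic. Hence the recursion
holds at every point of every generically semi-simple conformal
cohomological field theory, including the large radius limit in
Gromov--Witten theory. If the grading operator has half-integer eigenvalues,
there are $2N$ currents and they act on two copies of the potential.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Eynard--Orantin recursion \cite{EO} computes correlation functions by
taking residues at the ramification points of a spectral curve.
Dunin-Barkowski, Orantin, Shadrin and Spitz \cite{DOSS} and Milanov
\cite{M1} showed that it governs the ancestor correlators of a semi-simple
Frobenius manifold. In Milanov's formulation, each canonical coordinate
$u_j$ carries a Virasoro field built from the period that vanishes there.
The recursion says that these fields, applied to the total ancestor
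potential, have no poles. This result has two limitations. It is local,
because the kernel at $u_j$ is single valued only near $u_j$. It is also
confined to semi-simple points, which excludes the undeformed singularity
and the large radius limit of quantum cohomology.

Global versions are known for simple singularities, where the monodromy
group is finite. There the potential satisfies $\W$-constraints \cite{BM},
and one has recursions on algebraic curves \cite{M3} and at the
non-semi-simple point \cite{BE,ML,BBCCN}. For general Frobenius manifolds,
connected spectral curves were constructed under extra hypotheses in
\cite{DNOPS}, and recently in full generality by Xiong and Zhou \cite{XZ}.
Both constructions are made at a semi-simple point, and the recursion
remains a sum of residues with locally defined kernels. The problem of a
global recursion for semi-simple theories is posed in \cite{M1,M3}. In
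\cite{M4} Milanov asks for an analogue of the $\W$-constraints when the
monodromy group is infinite, with $\mathbb{P}^2$ as the test case. He
observes that there are too few invariant polynomials, and proposes that the
inverse of the period map should give a complete set of constraints in genus
zero.

The goal of this paper is to remove both limitations for all generically
semi-simple theories. We take Milanov's proposal as the starting point and
show that the inverse period map has a canonical quantization to all genera.
We then determine exactly when this quantization extends to the
non-semi-simple points. The argument uses no local model of the caustic,
which is what makes it applicable to quantum cohomology.

\subsection{Preliminary notation}\label{sec:notation}
Let $H$ be a complex vector space with a non-degenerate symmetric pairing
$(\ ,\ )$. Fix a basis $v_1=\one,v_2,\dots,v_N$, with dual basis $\{v^i\}$
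and linear coordinates $\tau^i$, and put $\pa_i=\pa/\pa\tau^i$. Let
$S\supset\C[\tau^2,\dots,\tau^N]$ be an integral domain to which
$\pa_2,\dots,\pa_N$ extend as commuting derivations. We consider a Frobenius
manifold $B$ with flat coordinates $\tau^i$, unit $\one$, structure
constants in $S$, Euler field $E\in\tau^1\one+H\otimes S$, and grading
operator $\theta$ (see Section \ref{sec:frob}). The two main examples of $S$
are the ring of holomorphic functions on a domain, and
$\Lambda[[\tau^2,\dots,\tau^N]]$ for a Novikov ring $\Lambda$. We write $S'$
for the fraction field of $S$.

The polynomial $D=\det(E\bullet)\in S[\tau^1]$ is monic. We assume
throughout that $B$ is \emph{generically semi-simple}, that is, $D$ has no
multiple roots. Givental's formula then defines the total ancestor potential
$\A$ and the correlators
\[
\langle a_1\psi^{k_1},\dots,a_n\psi^{k_n}\rangle_{g,n}\in S',
\qquad a_s\in H,\quad n\geq 1 .
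\]
In general they have poles along the caustic. We call $B$
\emph{non-resonant} if $\theta$ has no eigenvalue in $\frac12+\Z$.

Write a point of $B$ as $\tau=t-\la\one$, where $t=(0,\tau^2,\dots,\tau^N)$
and $\la=-\tau^1$. Put
\[
\M=S[\la,D^{-1}],\qquad \J=\M[\tau^i_k\ :\ 1\leq i\leq N,\ k\geq1].
\]
Here $\tau^i_k=\pa^k\tau^i$ are jet variables of degree $k$, and $\pa$ is
the total derivative. Since $D$ is monic, every $c\in\M$ is uniquely the sum
of a polynomial in $\la$ and a proper fraction $\Pol c$. Applying this to
coefficients gives $\J=\J_+\oplus\J_-$, where $\J_+=S[\la][\tau^i_k]$. We
write $\M'$, $\J'$, $\J'_\pm$ for the same objects over $S'$.

If $B$ is non-resonant, then its periods $y_1,\dots,y_N$ are local
coordinates on $\{D\neq0\}$, so each $w\in\J'$ is a function of the $y_a$
and their derivatives. Substituting for the $y_a$ the bosonic fields of
\cite{BM,M1} gives a formal differential operator $X(w)$ in the ancestor
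variables, whose coefficients are rational in $\la$. It is defined in
Section \ref{sec:X}.

\subsection{Statement of the results}
For $m\geq0$ consider the matrix polynomial
\[
K_m(\la)=\big(\tfrac12-\theta\big)^{-1}(\la-E\bullet_t)
\big(\tfrac32-\theta\big)^{-1}\cdots
(\la-E\bullet_t)\big(m+\tfrac12-\theta\big)^{-1}
\]
of degree $m$. To an $H$-valued series $W=\tau+\sum_{g\geq1}\hbar^gW_g$,
whose components we call \emph{currents}, we attach the operators
\begin{equation}\label{L}
\cL_{m,i}=-\Res_{\la=\infty}\big(K_m(\la)v_i,\,X(W)\big)\,d\la,
\qquad m\geq0,\quad 1\leq i\leq N .
\end{equation}

\begin{theorem}\label{t1}
Let $B$ be generically semi-simple and non-resonant. There are unique
$W_g\in H\otimes\J'_-$, $g\geq1$, such that
\[
\cL_{m,i}\,\A=0\qquad\text{for all } m\geq0,\ 1\leq i\leq N .
\]
The differential polynomial $W_g$ is homogeneous of degree $2g$, and
$D^{2g-1}W_g$ is polynomial in $\la$.
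\end{theorem}

The proof computes $W_g$ at a generic point from the period map alone, by
finitely many differentiations and partial fraction expansions. For $N=1$ we
have $W=\tau$, and $\cL_{m,1}$ is $-\hbar$ times the operator $L_{m-1,1}$ of
\cite{M1}. Our main result is part (b) of the next theorem.

\begin{theorem}\label{t2}
Let $B$ be generically semi-simple and non-resonant.
\begin{enumerate}
\item[(a)] The constraints of Theorem \ref{t1} are equivalent to the
recursion \eqref{rec}, which determines all correlators by induction on
$2g-2+n$.
\item[(b)] For every $g\geq0$, the correlators of genus at most $g$ lie in
$S$ if and only if $W_1,\dots,W_g\in H\otimes\J$.
\end{enumerate}
In particular, if all correlators lie in $S$, then so do the coefficients of
the $\cL_{m,i}$, and the recursion holds at every point of $B$, semi-simple
or not.
\end{theorem}

The constraints form a vertex algebra. Wick's formula \eqref{products}
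equips $\J[[\hbar]]$ with the $n$-th products of the Heisenberg vertex
algebra. Let $\W$ be the set of $w\in\J[[\hbar]]$ such that the coefficients
of $\A^{-1}X(w)\A$ are polynomial in $\la$.

\begin{theorem}\label{t3}
Let $B$ be generically semi-simple and non-resonant, with all correlators in
$S$. Then $\W$ is closed under all $n$-th products, and reduction modulo
$\hbar$ gives an isomorphism $\W/\hbar\W\cong\J_+$.
\end{theorem}

Thus $\W$ is a flat quantization of the hydrodynamic Poisson bracket of the
intersection form, which is the second bracket of Dubrovin's classical
$\W$-algebra \cite{Du2}. The next theorem deals with resonance.

\begin{theorem}\label{t4}
Let $B$ be any generically semi-simple Frobenius manifold. There is a
generically semi-simple non-resonant Frobenius manifold $\widetilde B$ over
$\widetilde S=S[[\tilde\tau^2,\dots,\tilde\tau^{2N}]]$ with the following
properties. Its ancestor potential at $\tilde\tau=0$ is obtained from two
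copies of $\A$ by the invertible constant transformation \eqref{double}. Its
correlators of genus at most $g$ lie in $\widetilde S$ if and only if those
of $B$ lie in $S$.
\end{theorem}

\begin{corollary}\label{c1}
For every generically semi-simple cohomological field theory with flat unit
and Euler field, the global recursion of $B$ (of $\widetilde B$ if $B$ is
resonant) is defined at every point and determines all ancestor correlators.
For a smooth projective variety with generically semi-simple quantum
cohomology it is defined over the Novikov ring, with no convergence
assumption. If the variety has even dimension, then $B$ is non-resonant.
\end{corollary}

The corollary covers, for example, projective spaces, Grassmannians and
smooth projective toric varieties. For $\mathbb{P}^2$ it gives constraints
of the kind sought in \cite{M4}, in ancestor form. Their classical limit is
the inverse period map, which is expanded there in quasi-modular forms. The
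setting of \cite{M1} is included too, since its correlators are holomorphic
by \cite{M2}. On the other hand, the conditions in Theorem \ref{t2}(b) can
fail; see Section \ref{sec:example}.

We should also say what is not achieved. The operators $\cL_{m,i}$ have
infinite order in general, although only finitely many terms enter each step
of the recursion. In the resonant case we need two copies of the potential.
Finally, we do not know whether such currents exist for every theory that is
nowhere semi-simple. Our proof gives them only for specializations of
generically semi-simple theories.

\section{Frobenius structures and period vectors}

\subsection{Frobenius structure}\label{sec:frob}
We follow the conventions of \cite{M1}; see \cite{Du} for background. The
product $\bullet$ is commutative and associative, and the pairing is
invariant. The operator $\theta$ is constant and skew-symmetric, it
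satisfies $\theta\one=\frac d2\one$ for some $d\in\C$, and
\[
\pa_i(v_j\bullet)=\pa_j(v_i\bullet),\qquad
\pa_i(E\bullet)=v_i\bullet+[\theta,v_i\bullet].
\]
We call $B$ a \emph{Morse germ} if $S$ is the ring of holomorphic germs at a
point $t^\circ$ where the eigenvalues $u_1(t),\dots,u_N(t)$ of $E\bullet_t$
are distinct. All of our analysis takes place on Morse germs, and the
following lemma carries it over to a general $S$.

Let $S_0\subset S'$ be the field generated over $\mathbb{Q}$ by
$\tau^2,\dots,\tau^N$, the entries of $(\ ,\ )$ and $\theta$, and the
entries of $v_i\bullet$ and $E\bullet_t$ together with all their
derivatives.

\begin{lemma}\label{transfer}
There is an injective ring homomorphism $S_0\to\C\{s^2,\dots,s^N\}$ that
commutes with the derivations and takes the data of $B$ to the data of a
Morse germ. This germ is non-resonant if $B$ is.
\end{lemma}
\begin{proof}
The field $S_0$ is countable, so it admits an embedding $\iota$ into $\C$.
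The Taylor map $f\mapsto\sum_J\iota(\pa^Jf)\,s^J/J!$ is an injective
homomorphism of differential rings $S_0\to\C[[s^2,\dots,s^N]]$. It produces
a formal Frobenius manifold over $\C$ for which $E\bullet$ has distinct
eigenvalues at the origin. In canonical coordinates, the normalized
idempotents and the matrix of $\theta$ satisfy an analytic Pfaffian system,
and the flat coordinates are obtained from them by quadratures
\cite[Lecture 3]{Du}. Hence the formal structure converges. The determinants
$\det(\theta+k+\frac12)$, $k\in\Z$, remain non-zero under $\iota$.
\end{proof}

Givental's formula and all the constructions below commute with such
homomorphisms. An identity between their outputs may therefore be checked on
Morse germs. The same holds if the identity depends linearly or bilinearly
on finitely many derivatives of auxiliary elements of $S'$. Indeed, it then
asserts the vanishing of a (bi)differential operator with coefficients in
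$S_0$, and this can be tested on holomorphic germs. We call this argument
\emph{reduction to a Morse germ}.

Until Section \ref{sec:res} we assume that $B$ is non-resonant.

\subsection{Period vectors}
The period vectors are the sequences $I^{(k)}_\al(t,\la)\in H$, $k\in\Z$,
that satisfy
\begin{equation}\label{ode}
\pa_iI^{(k)}=-v_i\bullet I^{(k+1)},\qquad
(\la-E\bullet_t)I^{(k+1)}=\big(\theta-k-\tfrac12\big)I^{(k)} .
\end{equation}
The case $i=1$ reads $\pa_\la I^{(k)}=I^{(k+1)}$. By non-resonance, such a
sequence is determined by $I^{(0)}$, which can be any horizontal section of
the second structure connection. Let $\h$ be the $N$-dimensional space of
solutions. We label a basis of $\h$ by $a=1,\dots,N$ and put
$\bI_{ai}=(I^{(0)}_a,v_i)$. For an abstract ring $S$, we adjoin the
$\bI_{ai}$ and $(\det\bI)^{-1}$ as indeterminates and differentiate them by
\eqref{ode}. They will cancel from all final formulas.

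The pairing $(\al|\be)=(I^{(0)}_\al,(\la-E\bullet_t)I^{(0)}_\be)$ is
constant, symmetric and non-degenerate. The \emph{periods} are
$y_\al=(I^{(-1)}_\al,\one)$. Since $\pa_iy_a=-\bI_{ai}$, they are local
coordinates on $\{D\ne0\}$. We write $y_{a,k}=\pa^ky_a$ for their jets.

Define matrices $\Pi_k$ over $\M$, for all $k\in\Z$, by
\[
\Pi_0=1,\qquad
\Pi_{k+1}=\Pi_k\,(\la-E\bullet_t)\big(k+\tfrac12-\theta\big)^{-1}.
\]
Then $K_m=(\la-E\bullet_t)^{-1}\Pi_{m+1}$, and \eqref{ode} gives
\begin{equation}\label{Pi}
(I^{(-k)}_\al,v)=(I^{(0)}_\al,\Pi_kv)=-dy_\al(\Pi_kv),\qquad v\in H .
\end{equation}
The leading term of $\Pi_k$ at $\la=\infty$ is $\la^k$ times an invertible
constant matrix, and $\Pi_k$ is a polynomial for $k\geq0$. The next lemma is
the global counterpart of the residue identity in \cite[Section 3.4]{M1}.

\begin{lemma}\label{orth}
For $k,l\in\Z$ and $v,v'\in H$ we have
\[
-\Res_{\la=\infty}\big((\la-E\bullet_t)^{-1}\Pi_kv,\,\Pi_lv'\big)\,d\la
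=(-1)^k\delta_{k+l,0}\,(v,v').
\]
\end{lemma}
\begin{proof}
Let $\{a^*\}$ be the basis of $\h$ dual to $\{a\}$. By \eqref{Pi} the
integrand equals
$C_{k,l}=\sum_a(I^{(-k)}_a,v)(I^{(-l)}_{a^*},v')$. We have
$\pa_\la C_{k,l}=C_{k-1,l}+C_{k,l-1}$, so $C_{k,l}$ and $(-1)^kC_{0,k+l}$
have the same residue. Finally, $(\la-E\bullet_t)^{-1}\Pi_n$ is a polynomial
for $n>0$, is $O(\la^{-2})$ for $n<0$, and is $\la^{-1}+O(\la^{-2})$ for
$n=0$.
\end{proof}

\subsection{Expansions at the discriminant}\label{sec:local}
Let $B$ be a Morse germ and fix $j$. Put $u=u_j(t)$, and let $p=p_j$ be the
point $(t,\la)=(t^\circ,u_j(t^\circ))$. Let $e$ be the corresponding
idempotent, rescaled so that $(e,e)=1$.

\begin{lemma}\label{coords}
Near $p$ there is $\be=\be_j\in\h$ such that $(\be|\be)=2$ and
\[
I^{(0)}_\be=(\la-u)^{-1/2}\big(\sqrt2\,e+O(\la-u)\big).
\]
Moreover $I^{(-k)}_\be=O((\la-u)^{k-1/2})$, while all $I^{(k)}_\al$ with
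$\al\in\be^\perp$ are holomorphic at $p$. If $\al_2,\dots,\al_N$ is a basis
of $\be^\perp$, then
\[
x_1=y_\be^2,\qquad x_a=y_{\al_a}\quad(2\leq a\leq N)
\]
are holomorphic coordinates at $p$, and $x_1/(\la-u)$ is a unit.
\end{lemma}
\begin{proof}
The flat connection for $I^{(0)}$ has a logarithmic pole along $\la=u$. Its
residue is $v\mapsto(e,(\theta-\frac12)v)\,e$, which has rank one and trace
$-\frac12$. Hence there is a fundamental solution
$\Phi\cdot(\la-u)^{\operatorname{diag}(-1/2,0,\dots,0)}$, with $\Phi$
holomorphic and invertible, whose first column has leading term proportional
to $e$. This column, suitably scaled, is $I^{(0)}_\be$. The other columns
span $\be^\perp$, because the pairing is invariant under the local
monodromy.

By \eqref{Pi}, the $I^{(-k)}_\be$ involve only half-integer powers of
$\la-u$. They are therefore obtained from $I^{(0)}_\be$ by termwise
integration or differentiation. For $\al\in\be^\perp$, the $I^{(k)}_\al$ are
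holomorphic by differentiation if $k\geq0$, and by \eqref{Pi} if $k<0$.
Since $(e,\one)\neq0$, the period $y_\be$ is $(\la-u)^{1/2}$ times a unit.
The Jacobian of $(x_1,\dots,x_N)$ is $\pm2y_\be\det\bI$, which is a unit.
\end{proof}

Following \cite{M3}, define the \emph{propagator} by
\begin{align*}
P_{\al,\al'}(\la,\mu)
&=\pa_\mu\,\frac{\big(I^{(0)}_\al(\la),(\mu-E\bullet_t)I^{(0)}_{\al'}(\mu)\big)}{\la-\mu}\\
&=\frac{\big(I^{(0)}_\al(\la),
\big[\frac{\la+\mu}{2}-E\bullet_t+(\la-\mu)\theta\big]I^{(0)}_{\al'}(\mu)\big)}{(\la-\mu)^2}.
\end{align*}
The second formula shows that it is symmetric under
$(\al,\la)\leftrightarrow(\al',\mu)$. The first shows that
\[
P^{\rm reg}_{\al,\al'}=P_{\al,\al'}-\frac{(\al|\al')}{(\la-\mu)^2}
\]
is regular on the diagonal. Its Taylor coefficients there make sense over
any $S$. For the vector $\be$ of Lemma \ref{coords} and any $\al$, the
expansion at $\mu=u$ is
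\begin{equation}\label{Pseries}
P_{\al,\be}(\la,\mu)=\sum_{k\geq0}(-1)^{k+1}
\big(I^{(k+1)}_\al(\la),I^{(-k)}_\be(\mu)\big).
\end{equation}
To see this, put $c_k=(I^{(k)}_\al(\la),(\mu-E\bullet_t)I^{(-k)}_\be(\mu))$.
By \eqref{ode},
\[
(\la-\mu)\big(I^{(k+1)}_\al(\la),I^{(-k-1)}_\be(\mu)\big)=-c_k-c_{k+1}.
\]
Multiply by $(-1)^{k+1}$ and sum over $k\geq0$. The sum converges
$(\mu-u)$-adically and telescopes to $c_0$. Dividing by $\la-\mu$ and
applying $\pa_\mu$ gives \eqref{Pseries}.

\section{Symplectic loop space formalism}

\subsection{The total ancestor potential}
Let $\bt(z)=\sum_{k\geq0}t_kz^k$, where $t_k=\sum_it_k^iv_i$, and let
$\bq(z)=\bt(z)-z\one$. Givental's definition \cite{G1,G2} is
\begin{equation}\label{givental}
\A(\hbar;\bq)=\widehat{\cR}\ \prod_{j=1}^N\mathcal{D}_{\rm pt}
(\hbar\Delta_j;{}^j\bq).
\end{equation}
Here $\mathcal{D}_{\rm pt}$ is the Witten--Kontsevich function, the
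${}^j\bq$ are the components of $\bq$ along the idempotents, and the
$1/\Delta_j$ are the squared lengths of the idempotents. The series
$\cR=1+O(z)$ is the unique one for which $\cR e^{E\bullet/z}$ solves
$z\pa_zJ=(\theta-z^{-1}E\bullet)J$. We drop the factor that does not depend
on $\bt$ and write
\[
\A=e^{\F/\hbar},\qquad \F=\sum_{g\geq0}\hbar^g\F_g,\qquad
\F_g=\sum_{\substack{n\geq1\\2g-2+n>0}}\frac1{n!}
\langle\bt(\psi),\dots,\bt(\psi)\rangle_{g,n}.
\]
Formula \eqref{givental} is symmetric in the idempotents, so the correlators
lie in $S_0$. For a Morse germ they lie in $S$. They are \emph{tame}
\cite{G3}, meaning that they vanish if $k_1+\dots+k_n>3g-3+n$.

\subsection{Quantization of differential polynomials}\label{sec:X}
For $\al\in\h$ put
\[
\varphi^-_\al=-\sum_{k\geq0}(I^{(-k)}_\al,t_k),\qquad
\varphi^+_\al=\sum_{k\geq0}\sum_{i=1}^N(-1)^k(I^{(k+1)}_\al,v^i)\,
\frac{\pa}{\pa t^i_k}.
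\]
Then $y_\al+\varphi^-_\al+\hbar\varphi^+_\al$ is the field
$-\hbar^{1/2}\pa_\la\widehat{\mathbf f^\al}$ of \cite{M1}, written after the
dilaton shift. For indices $\xi=(a,k)$ and $\xi'=(b,l)$ with $k,l\geq0$, put
\[
\delta_\xi=\frac{\pa}{\pa y_{a,k}},\qquad
\varphi^\pm_\xi=\pa_\la^k\varphi^\pm_a,\qquad
P_{\xi,\xi'}=\pa_\la^k\pa_\mu^lP^{\rm reg}_{a,b}\big|_{\mu=\la}.
\]
Let $|_\ell$ denote restriction to the jets of the line
$\la\mapsto t-\la\one$, that is, $\tau_1=-\one$ and $\tau_k=0$ for $k\geq2$.
We define
\begin{equation}\label{X}
X(w)=e^{\sum\varphi^-_\xi\delta_\xi}\;e^{\hbar\sum\varphi^+_\xi\delta_\xi}\;
e^{\frac\hbar2\sum P_{\xi,\xi'}\delta_\xi\delta_{\xi'}}\,w\,\Big|_\ell ,
\end{equation}
where the $\delta_\xi$ act on $w$ only. For $w$ polynomial in the $y_{a,k}$
this is the Wick formula of \cite{BM}. In general $X(w)$ is a formal sum of
normally ordered monomials in $t^i_k$, $\hbar\,\pa/\pa t^i_k$ and $\hbar$.
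We extend $X$ linearly over $\C[[\hbar]]$.

\begin{lemma}\label{rational}
If $w\in\J$, then the coefficients of $X(w)$ lie in $\M$. Each of them is
obtained from the coefficients of $w$ by a differential operator of finite
order over $\M$.
\end{lemma}
\begin{proof}
By \eqref{ode} and \eqref{Pi}, every derivative of $\bI$ and every matrix
with entries $(I^{(k)}_a,v_i)$ has the form $\bI M$, with $M$ over $\M$.
Likewise the $P_{\xi,\xi'}$ have the form $\bI M\bI^T$. On the other hand
\[
\delta_{(a,k)}\tau^i_l=-\binom lk\pa^{l-k}(\bI^{-1})_{ia}
\qquad(l\geq k,\ \tau^i_0=\tau^i),
\]
and derivatives of $\bI^{-1}$ have the form $M\bI^{-1}$ with $M$ over $\J$.
Hence $\delta_{\xi_1}\cdots\delta_{\xi_r}w$ is a tensor over $\J$ contracted
with one factor $\bI^{-1}$ for each index. In \eqref{X} each such factor
meets a factor $\bI$.
\end{proof}

Put $\vev w=\A^{-1}X(w)\A=\sum_g\hbar^g\vev w_g$. The second exponential in
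\eqref{X} acts on $\A$ by a translation, so
\begin{equation}\label{cumulant}
\vev w=\exp\Big(\sum_{g\geq0,\ r\geq1}\frac{\hbar^{g+r-1}}{r!}
\sum_{\xi_1,\dots,\xi_r}\omega_g^{\xi_1,\dots,\xi_r}\,
\delta_{\xi_1}\cdots\delta_{\xi_r}\Big)w\,\Big|_\ell .
\end{equation}
Here
$\omega_g^{\xi_1,\dots,\xi_r}=\varphi^+_{\xi_1}\cdots\varphi^+_{\xi_r}\F_g$,
with two exceptions:
\[
\omega_0^{\xi}=\varphi^+_\xi\F_0+\varphi^-_\xi,\qquad
\omega_0^{\xi,\xi'}=\varphi^+_\xi\varphi^+_{\xi'}\F_0+P_{\xi,\xi'} .
\]
These are the $n$-point series of \cite{M1} and their derivatives, with
additional insertions of $\bt$. Give $t^i_k$ weight $1$ and $\hbar$ weight
$2$. Every term in the exponent of \eqref{cumulant} has positive weight.
Together with tameness, this makes each coefficient of $\vev w$ a finite
sum. Note that $\vev w_g$ involves only correlators of genus at most $g$.

The operator $X(y_{\be_j}^2)$ is $\hbar$ times Milanov's Virasoro field
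$Y^{u_j}_{t,\la}$. We use his theorem in the following form. It is proved in
\cite[Section 3.3]{M1}; see \cite[Section 1.2]{M1} for its validity on any
semi-simple Frobenius manifold.

\begin{theorem}[Milanov]\label{milanov}
On a Morse germ, every coefficient of $\vev{y_{\be_j}^2}$ is holomorphic at
$\la=u_j$.
\end{theorem}

The $n$-th products of the Heisenberg vertex algebra are given by
\begin{equation}\label{products}
\sum_{n\in\Z}v_{(n)}w\ \zeta^{-n-1}
=\operatorname{mult}\circ\,(e^{\zeta\pa}\otimes1)\circ e^{\hbar C}(v\otimes w),
\end{equation}
where
\[
C=\sum_{a,b,k,l}\Big(\pa_\zeta^k(-\pa_\zeta)^l\frac{(a|b)}{\zeta^2}\Big)\,
\delta_{(a,k)}\otimes\delta_{(b,l)} .
\]
In each order of $\hbar$ they are bidifferential operators. They preserve
$\J[[\hbar]]$, by the argument of Lemma \ref{rational}.

Define the two-point function $\vev{v(\la)w(\mu)}$ by applying
\eqref{cumulant} to $v\otimes w$. Each index $\xi$ is now attached to one of
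the points $\la,\mu$, and two indices attached to different points are
joined by the full propagator $P$ instead of $P^{\rm reg}$. The Laurent
expansion along the diagonal is
\begin{equation}\label{ope}
\vev{v(\la)w(\mu)}=\sum_{n\in\Z}\vev{v_{(n)}w}(\mu)\,(\la-\mu)^{-n-1}.
\end{equation}
Indeed, the singular part of $P$ contributes $e^{\hbar C}$, with
$\zeta=\la-\mu$. What remains is regular in $\zeta$. On it, $\pa_\la$ acts
by raising the indices $k$ attached to $\la$, that is, as $\pa\otimes1$.
Taylor's formula then gives \eqref{ope}.

\subsection{The local $\W$-algebra}
In this subsection $B$ is a Morse germ, and we use the notation of Section
\ref{sec:local}. Let $\cO$ be the ring of holomorphic germs at $p$, and put
\[
\J_p^+=\cO[\tau^i_k]=\cO[x_{a,k}],\qquad \J_p=\J^+_p[x_1^{-1}],
\]
where $x_{a,k}=\pa^kx_a$ and $k\geq1$. Equivalently, $\J_p$ is the subring
of $\cO[y_\be^{\pm1}][y_{a,k}]$ fixed by the change of sign of $y_\be$ and
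its jets. For $w\in\J_p[[\hbar]]$ the coefficients of $\vev w$ lie in
$\cO[x_1^{-1}]$. We call $w$ \emph{regular} if they lie in $\cO$.

Let $\cP_\be$ and $\cP_\perp$ be the algebras of differential polynomials
over $\C[\hbar]$ in $y_\be$ and in $x_2,\dots,x_N$, respectively. Let
$\V_\be\subset\cP_\be$ be the vertex subalgebra generated by $y_\be^2$. Put
$\V=\cP_\perp\otimes\V_\be$, which is closed under all products. This is the
Feigin--Frenkel description of the kernel of one screening operator
\cite{FF}. For simple singularities the next lemma is due to Bakalov and
Milanov \cite{BM}.

\begin{lemma}\label{Vregular}
Every element of $\V$ is regular.
\end{lemma}
\begin{proof}
It suffices to prove holomorphy in $\la$ for each fixed $t$. Let
$w\in\cP_\be$ be regular, and let $v\in\cP_\be$ or $v\in\cP_\perp$. Write
$X_\la$ and $X_\mu$ for the operators \eqref{X} at the two points.

Since $I^{(-k)}_\be(\mu)=O((\mu-u)^{k-1/2})$, the commutator
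$[\varphi^+_\al(\la),\varphi^-_\be(\mu)]$ converges $(\mu-u)$-adically. By
\eqref{Pseries} it equals $P_{\al,\be}(\la,\mu)$. For the same reason, each
Laurent coefficient of $\vev w(\mu)$ involves only finitely many $t^i_k$ in
each weight, so $X_\la(v)$ can be applied to $\vev w(\mu)\A$. Commuting the
exponentials in \eqref{X}, we find that the expansion of
$\vev{v(\la)w(\mu)}$ at $\mu=u$ is
\[
\A^{-1}X_\la(v)X_\mu(w)\A=\A^{-1}X_\la(v)\big(\vev w(\mu)\,\A\big).
\]
It contains only non-negative integer powers of $\mu-u$.

If $v\in\cP_\be$ is regular, then by symmetry the expansion at $\la=u$
contains only non-negative integer powers of $\la-u$. This also holds for
$v\in\cP_\perp$, since then all factors that depend on $\la$ are holomorphic
at $\la=u$. Now take a coefficient of $\vev{v(\la)w(\mu)}$ and multiply it
by a high power of $\la-\mu$. The result is a convergent series in
$(\la-u)^{1/2}$ and $(\mu-u)^{1/2}$, divided by a monomial. By what we have
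shown, it is holomorphic in $(\la,\mu)$ at $(u,u)$. So by \eqref{ope} all
$v_{(n)}w$ are regular.

Starting from Theorem \ref{milanov}, we conclude that $\V_\be$ consists of
regular elements. For $v\in\cP_\perp$ and $w\in\V_\be$ we have
$v_{(-1)}w=vw$, which finishes the proof.
\end{proof}

\begin{lemma}\label{lift}
There is a $\C$-linear map
$\sigma=\sum_{g\geq0}\hbar^g\sigma_g\colon\J^+_p\to\J_p[[\hbar]]$ with
regular values, such that $\sigma_0$ is the inclusion and $\sigma_g$ raises
the degree by $2g$. The values of $\sigma_g$ lie in $\cO[y_\be][y_{a,k}]$.
\end{lemma}
\begin{proof}
By \eqref{products}, for $k\geq0$ the operator $T_k=k!\,(x_1)_{(-k-1)}$
equals $\pa^kx_1+\hbar\sD_k$, where
\[
\sD_k=4\sum_{l\geq0}\frac{k!\,(l+1)!}{(k+l+2)!}\;y_{\be,k+l+2}\,
\frac{\pa}{\pa y_{\be,l}} .
\]
This is a derivation of $\J_p$ of degree $k+2$, and it kills $\cP_\perp$.
Differentiation in $s$ shows that
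\begin{equation}\label{expT}
e^{sT_0}=e^{sx_1}\exp\Big(\sum_{n\geq1}\frac{\hbar^ns^{n+1}}{(n+1)!}\,
\sD_0^n(x_1)\Big)\,e^{s\hbar\sD_0}.
\end{equation}
The coefficient of $\hbar^g$ has the form
$e^{sx_1}\sum_{n\leq2g}s^n\sD_{g,n}$, with operators $\sD_{g,n}$ of degree
$2g$. Therefore, for every polynomial $f$,
\[
f(T_0,x_2,\dots,x_N)=\sum_{g\geq0}\hbar^g\sum_{n\leq2g}
\frac{\pa^nf}{\pa x_1^n}\,\sD_{g,n}.
\]
We use the right-hand side to define the left-hand side for all $f\in\cO$.
Let $b$ be a monomial in the $x_{a,k}$ with $a\geq2$ and $k\geq1$, and let
$k_1\geq\dots\geq k_r\geq1$. Set
\[
\sigma(f\,b\,x_{1,k_1}\cdots x_{1,k_r})
=b\,f(T_0,x_2,\dots,x_N)\,T_{k_1}\cdots T_{k_r}1 .
\]
Only the regularity of this element $w$ needs proof. If $f$ is a polynomial,
then $w\in\V$ and Lemma \ref{Vregular} applies. In general, each coefficient
of $\vev w$ is obtained from $f$ by a differential operator of finite order
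over $\cO[x_1^{-1}]$. This operator sends polynomials in $x$ into $\cO$.
Applying it to monomials of increasing degree shows that its coefficients
lie in $\cO$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
We return to a general $S$. The key step is that the genus-zero expectation
determines a differential polynomial, by formulas that involve no division.

\begin{lemma}\label{sharp}
There is an invertible change of variables $G\mapsto G^\sharp$, from series
in $\bt$ to series in $H$-valued variables $\ep_0,\ep_1,\dots$, with the
following properties.
\begin{enumerate}
\item[(i)] Each coefficient of $G^\sharp$ is a finite $S'[\la]$-linear
combination of coefficients of $G$, and conversely. If the genus-zero
correlators lie in $S$, then $S'$ can be replaced by $S$.
\item[(ii)] For every differential polynomial $w$, the series
$\vev w_0^\sharp$ is the Taylor series of
$w(\tau+\ep_0,-\one+\ep_1,\ep_2,\ep_3,\dots)$.
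\end{enumerate}
In particular, $w\in\J'$ lies in $\J'_+$ if and only if the coefficients of
$\vev w_0$ are polynomial in $\la$. On a Morse germ, $w\in\J_p$ lies in
$\J_p^+$ if and only if they are holomorphic at $p$.
\end{lemma}
\begin{proof}
Put $\gamma(\la)=\vev\tau_0$. Modulo $\hbar$, formula \eqref{cumulant}
translates $y_{a,k}$ by $\pa_\la^k\omega_0^{(a,0)}$. Hence
\begin{equation}\label{classical}
\vev w_0=w\big(\gamma(\la),\gamma'(\la),\gamma''(\la),\dots\big).
\end{equation}
The coefficients of $\gamma$ are rational in $\la$. On a Morse germ they are
holomorphic at every $p_j$, by Lemma \ref{lift} applied to the $\tau^i$. So
they are polynomials in $\la$, and by reduction to a Morse germ this is true
in general. If the genus-zero correlators lie in $S$, these polynomials have
entries in $\M\cap S'[\la]=S[\la]$.

By \eqref{Pi}, and because $\F_0$ starts with cubic terms,
\[
\Gamma(\bt):=\gamma(\mu)-(t-\mu\one)=\sum_{k\geq0}\Pi_k(\mu)\,t_k+O(\bt^2).
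\]
Thus $\Gamma$ is a sequence of symmetric multilinear maps from
$H\otimes S'[z]$ to $H\otimes S'[\mu]$. Its linear part is invertible over
$S$, because $\Pi_k$ has degree $k$ and an invertible constant leading
coefficient. So $\Gamma$ has a compositional inverse of the same kind.
Extend scalars to $S'[\la]$, and define $G^\sharp$ by the substitution
\[
\bt=\Gamma^{-1}\Big(\sum_{k\geq0}\ep_k\,\frac{(\mu-\la)^k}{k!}\Big).
\]
The inverse substitution is $\ep_k=\pa_\mu^k\Gamma(\bt)|_{\mu=\la}$. In both
substitutions, a given monomial occurs in only finitely many of the series
being substituted. This gives (i), and (ii) follows from \eqref{classical}.
The last two assertions follow from (i) and (ii), since $w$ is a polynomial
in the $\tau_k$ with $k\geq1$.
\end{proof}

\begin{proposition}\label{Q}
For every homogeneous $w_0\in\J'_+$ there is a unique series
$\sQ(w_0)=\sum_{g\geq0}\hbar^gw_g$, with $w_g\in\J'_-$ for $g\geq1$, such
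that the coefficients of $\vev{\sQ(w_0)}$ are polynomial in $\la$. The
element $w_g$ is homogeneous of degree $\deg w_0+2g$. With
$w_{<g}=\sum_{h<g}\hbar^hw_h$, we have for $g\geq1$
\begin{equation}\label{wg}
w_g(\tau,-\one+\ep_1,\ep_2,\dots)
=-\Pol\,\vev{w_{<g}}_g^\sharp\,\big|_{\ep_0=0}.
\end{equation}
\end{proposition}
\begin{proof}
The coefficient of $\hbar^g$ in $\vev{\sQ(w_0)}$ is
$\vev{w_{<g}}_g+\vev{w_g}_0$. If it is polynomial in $\la$, then Lemma
\ref{sharp} gives \eqref{wg}. This proves uniqueness.

We first prove existence for a Morse germ and $w_0\in\J_+$. Suppose that
$w_{<g}$ has been constructed, so that $\vev{w_{<g}}$ is polynomial modulo
$\hbar^g$. Fix $p=p_j$ and extend $\sigma$ linearly over $\C[[\hbar]]$. We
claim that there are $a_0,\dots,a_{g-1}\in\J^+_p$, with
$\deg a_h=\deg w_0+2h$, such that
\begin{equation}\label{peel}
w_{<g}\equiv\sigma(a_0+\hbar a_1+\dots+\hbar^{g-1}a_{g-1})\pmod{\hbar^g}.
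\end{equation}
Assume that $h<g$ and that $a_0,\dots,a_{h-1}$ give this congruence modulo
$\hbar^h$. Define $a_h\in\J_p$ by
\[
w_{<g}-\sigma(a_0+\dots+\hbar^{h-1}a_{h-1})=\hbar^ha_h+O(\hbar^{h+1}).
\]
The expectation of the left-hand side is holomorphic at $p$ modulo
$\hbar^g$. Hence $\vev{a_h}_0$ is holomorphic, and $a_h\in\J^+_p$ by Lemma
\ref{sharp}. This proves the claim. Now put
\begin{equation}\label{algorithm}
b_j=\sum_{h<g}\sigma_{g-h}(a_h),\qquad w_g=\sum_{j=1}^N\Pol_jb_j .
\end{equation}
Here $\Pol_j$ replaces the coefficient of each monomial in the $\tau^i_k$ by
its principal part at $\la=u_j(t)$. Then $w_g\in\J_-$ has the right degree.
Near $p_j$ we have $w_g-b_j\in\J^+_{p_j}$, and
\[
w_{<g}+\hbar^gw_g\equiv
\sigma\Big(\sum_{h<g}\hbar^ha_h+\hbar^g(w_g-b_j)\Big)\pmod{\hbar^{g+1}}.
\]
So, modulo $\hbar^{g+1}$, the coefficients of $\vev{w_{<g}+\hbar^gw_g}$ are
rational functions of $\la$ with no finite poles. They are therefore
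polynomials.

For a general $S$, we use \eqref{wg} as an inductive definition. Each
coefficient of its right-hand side depends linearly on finitely many
derivatives of the coefficients of $w_0$. Two things have to be checked. The
right-hand side must be a homogeneous polynomial of degree $\deg w_0+2g$ in
$-\one+\ep_1,\ep_2,\dots$, and the resulting $w_g$ must satisfy
$\Pol(\vev{w_{<g}}_g+\vev{w_g}_0)=0$. Both are systems of linear identities,
each involving finitely many coefficients. They hold by reduction to a Morse
germ.
\end{proof}

The vectors $K_m(\la)v_i$ form a basis of $H\otimes S'[\la]$ over $S'$.
Hence the constraints $\cL_{m,i}\A=0$ say exactly that the coefficients of
$\vev W$ are polynomial in $\la$. By Proposition \ref{Q}, they hold if and
only if $W=\sum_i\sQ(\tau^i)v_i$, and then $W_g$ has degree $2g$.

It remains to bound the pole, which we may do on a Morse germ. By Lemma
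\ref{lift}, $b_j$ is an $\cO$-linear combination of monomials of degree $2g$
in $y_\be$ and the $y_{a,k}$. Each monomial contains an even number of
factors $y_{\be,k}$ with $k\geq0$. Since
$y_{\be,k}\in y_\be^{1-2k}\J^+_p$, such a monomial lies in
$x_1^{1-2g}\J^+_p$. This completes the proof of Theorem \ref{t1}. \qed

\medskip
No correlator occurs in \eqref{peel} or \eqref{algorithm}. This is the
procedure, mentioned after Theorem \ref{t1}, that computes $W$ from the
period map.

\section{The Eynard--Orantin recursion}

The recursion has the shape introduced by Bouchard and Eynard \cite{BE}. In
the language of \cite{KS,BBCCN}, it is the recursion of a higher Airy
structure. With $W_0=\tau$, it reads
\begin{equation}\label{rec}
\frac{\pa\F_g}{\pa t^i_m}=\Res_{\la=\infty}
\sum_{(h,r)\neq(0,1)}\frac1{r!}\sum_{\xi_1,\dots,\xi_r}
\big(K_m(\la)v_i,\ \delta_{\xi_1}\cdots\delta_{\xi_r}W_h|_\ell\big)
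\sum_{\pi,\,(g_J)}\ \prod_{J\in\pi}\omega_{g_J}^{\xi_J}\ d\la .
\end{equation}
Here $h,r\geq0$, and $\pi$ runs over the partitions of $\{1,\dots,r\}$ into
non-empty subsets $J$. The genera $g_J\geq0$ satisfy
$h+\sum_{J\in\pi}(g_J+|J|-1)=g$. By Lemma \ref{rational} the integrand is
rational in $\la$, so evaluating \eqref{rec} requires neither the
eigenvalues $u_j$ nor the transcendental periods.

\subsection{Proof of Theorem \ref{t2}}
(a) Expand $\vev W_g$ by \eqref{cumulant}. By \eqref{Pi}, the term with
$(h,r)=(0,1)$ is
\[
\sum_a\omega_g^{(a,0)}\frac{\pa\tau}{\pa y_a}
=\delta_{g,0}\sum_{k\geq0}\Pi_kt_k
+\sum_{k\geq0}\sum_{j=1}^N(-1)^{k+1}\,\frac{\pa\F_g}{\pa t^j_k}\ \Pi_{-k-1}v^j .
\]
By Lemma \ref{orth}, its contribution to \eqref{L} is $\pa\F_g/\pa t^i_m$.
Moving the remaining terms to the other side gives \eqref{rec}.

The part of $\hbar^g\pa\F_g/\pa t_m^i$ that contains the correlators with
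$2g-2+n=\chi$ has weight $\chi+1$. A correlator with $2g'-2+n'=\chi'$ enters
$\hbar^{g'+|J|-1}\omega_{g'}^{\xi_J}$ with weight $\chi'+|J|$. If
$(h,r)\neq(0,1)$, then either $|J|\geq2$, or $h\geq1$, or the product has a
second factor, which has positive weight. In each case $\chi'<\chi$. So
\eqref{rec} is a recursion in $\chi$, and each of its steps is a finite sum.

(b) Suppose that $W_1,\dots,W_g\in H\otimes\J$. For genus at most $g$, the
recursion involves only these $W_h$ and correlators of genus at most $g$. By
Lemma \ref{rational} and induction on $\chi$, the integrand has coefficients
in $\M$. Since $D$ is monic, the residue at infinity of an element of $\M$
lies in $S$. Hence the correlators of genus at most $g$ lie in $S$.

Conversely, suppose that these correlators lie in $S$, and let $w_0\in\J_+$
be homogeneous. We show by induction that $w_h\in\J$ for $h\leq g$. By Lemma
\ref{rational} and \eqref{cumulant}, the series $\vev{w_{<h}}_h$ has
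coefficients in $\M$. By Lemma \ref{sharp}(i), so does
$\vev{w_{<h}}_h^\sharp$. Since $\Pol$ preserves $\M$, formula \eqref{wg}
gives $w_h\in\J$. Now take $w_0=\tau^i$.

If these conditions hold for all $g$, then the coefficients of \eqref{L} lie
in $S$, again by Lemma \ref{rational}. The constraints and the recursion are
then identities over $S$, and can be evaluated at any point. \qed

\subsection{Proof of Theorem \ref{t3}}
We have just seen that $\sQ(\J_+)\subset\W$. By Lemma \ref{sharp}, the
leading coefficient of any element of $\W$ lies in $\J_+$. Subtracting its
image under $\sQ$ and repeating, we find that $\sQ$ extends to an
isomorphism of $\C[[\hbar]]$-modules $\J_+[[\hbar]]\to\W$. In particular
$\W/\hbar\W\cong\J_+$.

It remains to show that $\Pol\vev{\sQ(v)_{(n)}\sQ(w)}=0$ for $v,w\in\J_+$.
We reduce to a Morse germ. Near each $p_j$, formula \eqref{peel} shows that
$\sQ(v)$ and $\sQ(w)$ lie in $\sigma(\J^+_p[[\hbar]])$. So it suffices to
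show that $\sigma(fM)_{(n)}\sigma(f'M')$ is regular, for $f,f'\in\cO$ and
monomials $M,M'$ in the $x_{a,k}$ with $k\geq1$. If $f$ and $f'$ are
polynomials, this product lies in $\V$ and is regular. Each coefficient of
its expectation is a bidifferential operator in $(f,f')$. As in Lemma
\ref{lift}, this operator must have holomorphic coefficients. \qed

\subsection{Proof of Theorem \ref{t4}}\label{sec:res}
Let $B^\circ$ be the germ, at a semi-simple point, of the two-dimensional
Frobenius manifold of the dihedral group $I_2(m)$. Its grading operator
$\theta^\circ$ has eigenvalues $\pm(\frac12-\frac1m)$. For all but finitely
many $m$, the operator
$\tilde\theta=\theta\otimes1+1\otimes\theta^\circ$ has no eigenvalue in
$\frac12+\Z$. Fix such an $m$.

The Taylor expansion of $B$ at $t$ is a formal Frobenius manifold with ring
of constants $S$. Let $\widetilde B$ be its tensor product with $B^\circ$.
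We use the following facts from \cite{Ka}. The Taylor coefficients of the
potential of a tensor product are polynomials in those of the factors. The
product has a flat unit and an Euler field, and its grading operator is
$\tilde\theta$. At the origin, its Frobenius algebra is the tensor product
of the two algebras, and its Euler multiplication is
$E\bullet_t\otimes1+1\otimes E^\circ\bullet$.

Thus $\widetilde B$ is defined over $\widetilde S$ and is non-resonant. The
eigenvalues $u_j+u^\circ_a$ at the origin are distinct, because the
differences $u_i-u_j$ are not constant. So $\widetilde B$ is generically
semi-simple, and its correlators lie in
$S'[[\tilde\tau^2,\dots,\tilde\tau^{2N}]]$. By uniqueness, its series $\cR$
at the origin is $(1\otimes\cR^\circ)(\cR\otimes1)$. Quantization respects
products of such series, so \eqref{givental} gives
\begin{equation}\label{double}
\widetilde\A\,\big|_{\tilde\tau=0}
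=\widehat{(1\otimes\cR^\circ)}\ \A(\hbar\Delta^\circ_1;{}^1\bq)\,
\A(\hbar\Delta^\circ_2;{}^2\bq),
\end{equation}
up to a factor independent of $\bq$. Here ${}^1\bq,{}^2\bq\in H[z]$ are the
components along the idempotents of $B^\circ$. (The same formula is used for
Virasoro constraints of products in \cite{Ts}.)

The operator in \eqref{double} and its inverse have constant coefficients.
By tameness, they express each correlator of genus $g$ as a polynomial over
$\C$ in correlators of genus at most $g$. Hence the correlators of
$\widetilde B$ of genus at most $g$ have their values at the origin in $S$
if and only if those of $B$ lie in $S$. Their other Taylor coefficients are
obtained by iterating the identity
\begin{multline*}
\pa_i\langle a_1\psi^{k_1},\dots,a_n\psi^{k_n}\rangle_{g,n}
=\langle v_i,a_1\psi^{k_1},\dots,a_n\psi^{k_n}\rangle_{g,n+1}\\
-\sum_{s\,:\,k_s\geq1}
\langle a_1\psi^{k_1},\dots,(v_i\bullet a_s)\psi^{k_s-1},\dots,
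a_n\psi^{k_n}\rangle_{g,n}
\end{multline*}
on $\widetilde B$. This identity expresses the independence of the
descendant potential from the base point \cite{G1,G2}. It shows that all
Taylor coefficients lie in $S$ as soon as the values at the origin do. \qed

\begin{proof}[Proof of Corollary \ref{c1}]
Teleman's theorem \cite{Te} states that the ancestor correlators of a
semi-simple homogeneous cohomological field theory with flat unit are given
by \eqref{givental}. Apply it over the algebraic closure of $S'$, as is done
in \cite[Section 6]{CI} for Gromov--Witten theory. It follows that the
correlators defined by \eqref{givental} lie in $S$. Now use Theorem \ref{t2},
together with Theorem \ref{t4} in the resonant case. For a variety of
dimension $d$, the eigenvalues of $\theta$ lie in $\frac d2+\Z$, so there is
no resonance when $d$ is even.
\end{proof}

\subsection{Two examples}\label{sec:example}
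One of the $N$ currents is familiar. By \eqref{Pi},
\[
\sum_ay_ay_{a^*}=-\frac{4}{(1-d)^2}\,(E,\one),
\]
which is a non-constant affine function of $\tau$. The left-hand side lies
in $\V$ at every $p_j$, so it receives no quantum corrections. Its field is
a multiple of the usual Virasoro field.

For the other currents, \eqref{expT} gives
$\sigma_1(f)=2y_\be y_{\be,2}\,\pa^2f/\pa x_1^2$. We have
$2y_\be y_{\be,2}=\pa^2x_1-(\pa x_1)^2/(2x_1)$, so \eqref{algorithm} becomes
\[
W_1=-\sum_{j=1}^N\Pol_j\Big(\frac{(\pa x_1)^2}{2x_1}\,
\frac{\pa^2\tau}{\pa x_1^2}\Big),
\]
where the $j$-th term uses the coordinates of Lemma \ref{coords} at $p_j$.

Take $B$ of type $I_2(m)$, $m\geq3$, with periods normalized by
$(a|b)=2\delta_{ab}$. The flat coordinates are $\tau^2=y_1^2+y_2^2$ and, up
to a constant factor,
$\tau^1=\frac12\big((y_1+iy_2)^m+(y_1-iy_2)^m\big)$. The eigenvalues of
$E\bullet$ are $U_\pm=\tau^1\pm(\tau^2)^{m/2}$, with the same factor. The
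formula above gives
\[
W_1=\frac{(m-1)(m-2)(m-3)}{12\,m\,\tau^2}
\Big(\frac{(\pa U_+)^2}{U_+}+\frac{(\pa U_-)^2}{U_-}\Big)\one .
\]
This vanishes for $m=3$ and has a pole along the caustic $\tau^2=0$ for
$m\geq4$. By Theorem \ref{t2}(b), the genus-one correlators extend across
the caustic only for $m=3$. This agrees with the known genus-one potential
$-\frac{(m-2)(m-3)}{24m}\log\tau^2$ \cite{St}.

\end{document}
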